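\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fin}{\mbox{\ $\Box$}}

\begin{document}

\title{\bf Sparse classification boundaries\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observation in $\R^d$ is to be assigned, with the help of training
samples, either to pure noise or to a population that differs from the
noise by a sparse shift. The sharp boundary for this problem is known when
the coordinates of the noise are independent and Gaussian. We prove that
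the same boundary holds with no assumption on their dependence. The noise
may have any unknown distribution whose coordinates have mean zero,
variance at most one and bounded fourth moment. The support of the shift is
random, and the sample sizes need only grow faster than $\log d$. The
boundary is attained by one polynomial-time classifier, which knows neither
the noise, nor the sparsity, nor the amplitude. The same is true of the
sparse detection boundary. The order $\log d$ is necessary: for smaller
samples the boundary moves up, even if the noise is Gaussian.
\end{abstract}

\section{Introduction}
\subsection{Model and problem}

Let $P$ be a distribution on $\R^d$, called the noise. We observe two
training samples and a new vector,
\begin{equation}\label{model}
X_i=\xi_i\ \ (1\le i\le n),\qquad Y_j=u+\eta_j\ \ (1\le j\le m),\qquad
Z=\begin{cases}\zeta&\text{under }H_0,\\ u+\zeta&\text{under }H_1,\end{cases}
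\end{equation}
where $\xi_i,\eta_j,\zeta$ are independent with distribution $P$, and we
have to decide between $H_0$ and $H_1$. The dimension $d$ tends to
infinity. The sizes $m\ge1$ and $n\ge0$ may depend on $d$, and we assume
throughout that
$$
(\log m)/L\to\gamma\in[0,1),\qquad\text{where } L=\log d .
$$
The shift is rare and weak. For fixed $\beta\in(0,1)$ and $x>0$,
\begin{equation}\label{shift}
u=a\e,\qquad a=x\sqrt{L/(m+1)},
\end{equation}
where $\e=(\e_1,\dots,\e_d)$ has i.i.d.\ Bernoulli entries with mean
$p=d^{-\beta}$ and is independent of the noise.

Ingster, Pouet and Tsybakov \cite{IPT} solved this problem for
$P=\CN(0,I_d)$. In the applications that motivate it, gene expression for
instance, the coordinates are strongly dependent and the samples are far
too small to estimate their joint distribution. We therefore let $P$ range
over one of two classes:
\begin{itemize}
\item $\CP_K$, for a fixed $K\ge3$, consists of all distributions of a
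vector $\xi=(\xi^1,\dots,\xi^d)$ such that $E\xi^k=0$, $E(\xi^k)^2\le1$
and $E(\xi^k)^4\le K$ for every $k$;
\item $\CG\subset\CP_K$ consists of all centered Gaussian distributions
with variances at most $1$.
\end{itemize}
The definition of $\CP_K$ involves only the one-dimensional marginals. In
both classes the covariance matrix $\Sigma$ of $P$ can be dense, can be
singular, and can have eigenvalues of order $d$.

For a classifier $\psi$ with values in $[0,1]$ put
$$
\CR(\psi,P)=\max\big(E_{H_0}\psi,\ E_{H_1}(1-\psi)\big),
$$
where the expectations include $\e$. In the terminology of \cite{IPT},
{\it successful classification is possible} over a class if
$\inf_\psi\sup_P\CR(\psi,P)\to0$, and it is {\it impossible} if this
quantity tends to $1/2$. Thus we take the worst case over the noise and the
average over the support. The worst case over both would make the problem
void, see Section~\ref{pre}.

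\subsection{Main results}

Define
$$
\phi(\beta)=\begin{cases}0,&0<\beta\le1/2,\\
\sqrt{2\beta-1},&1/2<\beta\le3/4,\\
\sqrt2\,\big(1-\sqrt{1-\beta}\big),&3/4<\beta<1,\end{cases}
\qquad
\phi_\gamma(\beta)=\sqrt{1-\gamma}\ \phi\Big(\frac{\beta}{1-\gamma}\Big).
$$
For white Gaussian noise and $\beta<1-\gamma$, the classification boundary
found in \cite{IPT} is
\begin{equation}\label{bound}
x=\phi_\gamma(\beta).
\end{equation}
We study three scenarios.
\begin{itemize}
\item[(A)] $P\in\CP_K$, $\ m/L\to\infty$ and $n/L\to\infty$.
\item[(B)] $P\in\CG$ and $(m+n)/L\to\infty$. Here $m$ may be fixed.
\item[(C)] $P\in\CG$ and $m+n\le cL$ for a small constant $c>0$.
\end{itemize}
Our main result is that {\it (\ref{bound}) is also the classification
boundary in Scenarios (A) and (B)}. White Gaussian noise is therefore least
favorable in $\CP_K$, and not knowing the noise does not change the
constant. In Scenario (A) the boundary is attained by a single classifier,
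which does not depend on $P,K,\beta,x$ and is computable in polynomial
time. The same construction gives a test that is valid for every noise
distribution and attains Ingster's detection boundary $x=\phi(\beta)$
uniformly over $\CP_K$.

In Scenario (C) the picture is different. Successful classification is then
impossible for
\begin{equation}\label{star}
x<\phi_*(\beta)=\sqrt{3\beta/2}-\sqrt{(1-\beta)/2},
\end{equation}
and $\phi_*(\beta)>\phi(\beta)$ for all $\beta\in(1/4,3/4)$. So $\log d$ is
the order of the sample size at which unknown dependence stops mattering.

The upper bounds rest on two facts. First, two correlated coordinates can
be merged into one that has the same signal and a smaller variance. This
cannot be repeated many times, and it ends with $d^{1-o(1)}$ sparse linear
filters whose covariances are $O(\rho)$, where $\rho\to0$ slowly. These
filters are still far from independent, since their covariance matrix can
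have norm $d^{1-o(1)}$. Second, unbiased estimators of the $j$th powers of
their means have correlations $O(\rho)^j$. This is below $1/d$ for all $j$
beyond some $J=o(\log d)$. We show that the degrees below $J$ can be
discarded at the price of a factor $d^{o(1)}$.

The detection boundary is due to Ingster \cite{I}, and Donoho and Jin
\cite{DJ04} showed that higher criticism attains it. Classification with
independent coordinates was treated in \cite{IPT} and, in parallel, in
\cite{DJ09,Jin}. The sharp results that we know of for dependent noise all
require some structure. Hall and Jin showed that higher criticism
deteriorates under strong dependence \cite{HJ08}, and they developed its
innovated version for covariance matrices with polynomial off-diagonal decay
\cite{HJ10}. The tests of \cite{ZCX,CLZ} attain the boundary under mixing
conditions. Kotekal and Gao \cite{KG} found the minimax rates for
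equicorrelated and related Gaussian models. The Cauchy combination test
\cite{LX} is designed for arbitrary correlations, but its optimality
concerns only the sparsest zone. Closest to our work is that of Fan, Jin and
Yao \cite{FJY}. They obtained the classification boundary for random
supports and Gaussian noise with a sparse, estimable precision matrix, with
$m$ a power of $d$. The theory of sparse discriminant analysis \cite{CZ}
assumes bounded eigenvalues and fewer than $m$ relevant coordinates, whereas
here there are about $d^{1-\beta}\gg m$ of them.

Several of our tools have earlier sources. That correlation can be used to
strengthen a sparse signal is the idea of \cite{HJ10}. Chandrasekaran, Meka
and Stavropoulos \cite{CMS} used iterative preconditioning to show that
random supports make sparse regression tractable for arbitrary designs,
with a sample size polynomial in the sparsity. Hermite expansions were
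applied to correlated test statistics by Efron \cite{E}. Unbiased estimation
of polynomials of logarithmic degree comes from the theory of nonsmooth
functionals \cite{LNS,CL}, and our $U$-statistics were used with fixed order
in \cite{HXWP}.

We do not determine the exact boundary in Scenario (C). Nor do we treat
amplitudes of smaller order than (\ref{shift}), which become relevant when
$\phi_\gamma(\beta)=0$. The results are asymptotic, and our tuning
parameters are not meant for finite samples.

Section~\ref{pre} gathers preliminary remarks. Section~\ref{main} defines
the classifier and states the theorems, and Section~\ref{ext} extends them
to detection. The lower bound is proved in Section~\ref{low} and the upper
bounds in Section~\ref{up}.

\section{Preliminary remarks}\label{pre}

1$^\circ$. The support cannot be chosen jointly with the noise. Suppose that
the coordinates of $\xi$ on the support of $u$ all equal one standard normal
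variable, independent of the other coordinates. Even if $u$ and $P$ are
known, we then have to distinguish $\CN(0,1)$ from $\CN(a,1)$, and $a\to0$
when $m/L\to\infty$. Our formulation excludes this coincidence. By Markov's
inequality it gives, for each $P$, success for all supports outside a set of
vanishing probability.

2$^\circ$. Selecting coordinates and adding them up does not work under
dependence. Let $\Sigma=(1-r)I_d+r\1\1^\top$. Every vector $w$ with
non-negative entries satisfies
$$
(w^\top u)^2\le a^2\|w\|_1^2\le (a^2/r)\,w^\top\Sigma w .
$$
Hence $w^\top Z$ is useless as soon as $r\gg L/m$, even if the support is
selected without error.

3$^\circ$. The boundary will enter the proofs through the exponent
\begin{equation}\label{kappa}
\kappa=1-2\beta-\min_{0\le\ell\le x}
\max\Big\{\frac{(x-\ell)^2}{2}-x^2,\ \frac{\ell^2}{2}-\beta\Big\}.
\end{equation}
The choice $\ell=0$ shows that $\kappa>1-2\beta$. Moreover,
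\begin{equation}\label{kg}
\beta<1-\gamma,\quad x>\phi_\gamma(\beta)\quad\Longrightarrow\quad
\kappa>\gamma .
\end{equation}
To see this, divide $x^2,\ell^2,\beta$ by $1-\gamma$, which reduces the
claim to $\gamma=0$. Put $t=\sqrt{2(1-\beta)}$. We need $\ell\in[0,x]$ with
$\ell<t$ and $(x-\ell)^2/2-x^2<1-2\beta$. If $x<t$, take $\ell=x$ and use
$x^2>\phi^2(\beta)\ge2\beta-1$. If $x\ge t$, a value of $\ell$ just below
$t$ works provided that $x+t>\sqrt2$. For $\beta\ge3/4$ this is the
assumption $x>\phi(\beta)$, and for $\beta<3/4$ it follows from
$t>1/\sqrt2$.

4$^\circ$. For a real polynomial $F(z)=\sum_jf_jz^j$ we use the norm
\begin{equation}\label{norm}
\|F\|^2=\sum_jf_j^2\,j!=\frac1\pi\int_{\mathbb C}|F(z)|^2e^{-|z|^2}dz ,
\end{equation}
where $dz$ is the area element, and the shifts $S_tF(z)=F(z+t)$. Since
$\|F'\|\le\sqrt{\deg F}\,\|F\|$, Taylor's formula gives
\begin{equation}\label{sh}
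\|S_tF\|\le\exp\big(|t|\sqrt{\deg F}\,\big)\|F\|.
\end{equation}

\section{Classification boundary under arbitrary dependence}\label{main}

\subsection{Lower bounds}

Both classes contain $\CN(0,I_d)$. For this noise $\inf_\psi\CR\to1/2$ if
$\beta<1-\gamma$ and $x<\phi_\gamma(\beta)$. This is Theorems 4.1 and 4.2 of
\cite{IPT}, whose proofs bound from below the risk averaged over the prior
(\ref{shift}). The same conclusion holds if $\beta>1-\gamma$, because then
$E|u|^2\to0$. For small samples dependence gives a stronger bound.

\begin{theorem}\label{Lo}
Let $\beta\in(1/4,1)$ and $x<\phi_*(\beta)$. There is $c=c(x,\beta)>0$ such
that successful classification over $\CG$ is impossible if $m+n\le cL$.
\end{theorem}
{\bf Proof of Theorem \ref{Lo}} is in Section~\ref{low}.

\smallskip
With $t=\sqrt{2(1-\beta)}$, the condition $x<\phi_*(\beta)$ reads
\begin{equation}\label{star2}
2x^2+2xt<4\beta-1 .
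\end{equation}
At $x=\sqrt{2\beta-1}$ we have $x^2+t^2=1$, and (\ref{star2}) becomes
$2xt<1$. This holds for $\beta\neq3/4$. Since also $\phi_*>0$ on $(1/4,1)$,
we get $\phi_*>\phi$ on $(1/4,3/4)$.

\subsection{Upper bound for Scenario (A)}

Put
$$
\omega=\min(m/L,\ n/L,\ L),\quad
m_1=\lfloor\min(m,n)/\sqrt\omega\rfloor,\quad
m'=m-m_1,\quad D=\lfloor\omega^{1/4}L\rfloor .
$$
Then $L\ll D\ll m_1\ll\min(m,n)$. The classifier is built in three steps.

\smallskip
{\it Step 1: filters.} This step uses $n_0$ copies of the noise. Here
$n_0=m_1$ and the copies are $X_1,\dots,X_{m_1}$. Split them into
$\lceil24L\rceil$ blocks of equal size, discarding the remainder. Let
$\hat\Sigma_{kl}$ be the median over the blocks of the block averages of
$X_i^kX_i^l$, and set
$$
\rho=\big(\log\min(n_0/L,\,L)\big)^{-1/2}.
$$
Start with the list of the $d$ coordinate vectors and repeat the following
round.
\begin{itemize}
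\item Choose a maximal collection of disjoint pairs $(b,b')$ of distinct
vectors of the list with $|b^\top\hat\Sigma b'|>\rho$.
\item If at least half of the vectors are unpaired, output those and stop.
\item Otherwise let $s=\pm1$ be the more frequent sign of
$b^\top\hat\Sigma b'$ among the pairs. The new list consists of the vectors
$b-s\rho b'$, one for each pair with sign $s$.
\end{itemize}
If there is no stop in $\lfloor2/\rho^2\rfloor+1$ rounds, output the current
list. Call the output $b_1,\dots,b_N$.

\smallskip
{\it Step 2: features.} For $k\le N$ and $0\le j\le D$ put
\begin{equation}\label{U}
U_{kj}=(m')^{j/2}\binom{m'}{j}^{-1}
\sum_{1\le i_1<\dots<i_j\le m'}(b_k^\top Y_{i_1})\cdots(b_k^\top Y_{i_j}),
\end{equation}
with $U_{k0}=1$. Define the linear map $\Gamma:\R^d\to\R^{D+1}$ by
$$
\Gamma(y)=\Big(\sum_{k=1}^NU_{kj}\,b_k^\top y\Big)_{0\le j\le D}.
$$

{\it Step 3: least squares.} Let $X_i'=X_{m_1+i}$ and $Y_i'=Y_{m'+i}$,
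$i\le m_1$. These observations have not been used so far. Let $\hat v$
minimize
\begin{equation}\label{ls}
\frac1{m_1}\sum_{i=1}^{m_1}\Big[\big(v^\top\Gamma(X_i')\big)^2
+\big(v^\top\Gamma(Y_i')-1\big)^2\Big]
\end{equation}
over $v\in\R^{D+1}$, and set
$$
\psi^*=\1_{\{\hat v^\top\Gamma(Z)>1/2\}} .
$$
The sums in (\ref{U}) are the coefficients of
$\prod_i(1+z\,b_k^\top Y_i)$. Hence $\psi^*$ requires $d^2m\,L^{O(1)}$
arithmetic operations.

\begin{theorem}\label{UpA}
Consider Scenario (A). If $\beta<1-\gamma$ and $x>\phi_\gamma(\beta)$, then
$$
\lim_{d\to\infty}\ \sup_{P\in\CP_K}\CR(\psi^*,P)=0 .
$$
\end{theorem}
{\bf Proof of Theorem \ref{UpA}} is in Section~\ref{up}.

\subsection{Upper bound for Scenario (B)}

For Gaussian noise it is enough that one of the two samples be large. In
particular, the boundary of \cite{IPT} for fixed $m$ survives arbitrary
unknown correlations, given $n\gg\log d$ observations of the noise. The
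classifiers used here depend on $x$ and $\beta$.

\begin{theorem}\label{UpB}
Consider Scenario (B). If $\beta<1-\gamma$ and $x>\phi_\gamma(\beta)$, then
successful classification over $\CG$ is possible.
\end{theorem}
{\bf Proof of Theorem \ref{UpB}} is in Section~\ref{up}.

\section{Extension to signal detection}\label{ext}

Suppose that only the training samples are observed and that we test $u=0$
against (\ref{shift}). For $P=\CN(0,I_d)$ and $x<\phi(\beta)$, the sum of
the two errors of any test is at least $1-o(1)$ \cite{I,DJ04}.

Carry out Steps 1 and 2. Let $\Delta$ be the $m_1\times(D+1)$ matrix with
rows $\Gamma(Y_i'-X_i')$, and let $\Pi_\Delta$ be the orthogonal projector
onto its column space. Consider the Hotelling-type test
$$
\psi^{det}=\1_{\{\1^\top\Pi_\Delta\1\,>\,\omega^{1/8}(D+1)\}} .
$$

\begin{theorem}\label{Det}
Consider Scenario (A) with $n\ge m$. If $u=0$, then
$E\psi^{det}\le\omega^{-1/8}$ for every distribution $P$ on $\R^d$. If $u$
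follows (\ref{shift}) with $\beta\in(0,1)$ and $x>\phi(\beta)$, then
$E\psi^{det}\to1$ uniformly in $P\in\CP_K$.
\end{theorem}
{\bf Proof of Theorem \ref{Det}} is in Section~\ref{up}.

\section{Proof of the lower bound}\label{low}

We prove Theorem~\ref{Lo}. The coordinates will be grouped into correlated
clusters of random sizes, and the signal will be imitated by a small change
of these sizes.

Let $q=m+n+1$. The $q$ observed values of the $k$th coordinate form a point
of $\R^q$, equal to noise plus $\e_k\mu$. The vector $\mu\ne0$ depends on
the hypothesis, and $|\mu|\le x\sqrt L$ under both. It suffices to construct
a prior on $\CG$ such that, for every such $\mu$, the averaged distribution
of the data is within $o(1)$ in total variation of the one with $\mu=0$.

By (\ref{star2}) there are $b>0$ and $\delta>0$ with
\begin{equation}\label{b}
1-2\beta+x^2+2xt+3\delta<b<2\beta-x^2-2\delta .
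\end{equation}
Below $r\in(0,1)$ is a constant close enough to $1$. We take $c$ so small
that $(1-r)^{-q}\le d^{\delta}$ for large $d$.

\subsection{The prior}

Let $M=\lceil d^b\rceil$, and let $\tau_1,\dots,\tau_M$ be i.i.d.\ with
density $2\sin^2(\pi\tau)$ on $[0,1]$. Given $\tau$, each coordinate
independently joins cluster $j$ with probability $\tau_j/(2M)$ and otherwise
stays alone. All variances equal $1$. Two coordinates have correlation $r$
if they are in the same cluster, and correlation $0$ otherwise.

Realize this noise by means of common factors $g_1,\dots,g_M$, i.i.d.\
$\CN(0,I_q)$ and independent of $\tau$. Let $f$ be the density of
$\CN(0,I_q)$ and $f_g$ that of $\CN(\sqrt r\,g,(1-r)I_q)$. Given $\tau$ and
the factors, the $d$ points are i.i.d. Without signal their density is
$$
F_\tau=f+\frac1{2M}\sum_{j=1}^M\tau_j(f_{g_j}-f)\ \ge f/2 ,
$$
and with signal it is $\tilde F=(1-p)F_\tau+pF_\tau(\cdot-\mu)$.

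\subsection{Changing the cluster weights}

Put
$$
\lambda(g)=\exp\Big(\frac{\mu^\top g}{\sqrt r}-\frac{|\mu|^2}{2r}\Big),
\qquad h_j=2p\lambda(g_j).
$$
For $g\sim\CN(0,I_q)$ we have $E\lambda(g)=1$, $Ef_g=f$ and
$E\lambda(g)f_g=f(\cdot-\mu)$. Also
$E\lambda^2(g)=e^{|\mu|^2/r}\le d^{x^2+\delta}$.

The square root of the density of $\tau_j$ is absolutely continuous on $\R$,
and its derivative has $L_2$-norm $\pi$. So, given the factors, the squared
Hellinger distance between the distributions of $\tau$ and $\tau+h$ is at
most $\pi^2\sum_jh_j^2$. Its expectation is
$O(d^{b-2\beta+x^2+\delta})=o(1)$. In particular, the event
$\Omega=\{\tau+h\in[0,1]^M\}$ has probability $1-o(1)$, and
$E[\1_\Omega F_{\tau+h}^{\otimes d}]$ is within $o(1)$ of
$E F_\tau^{\otimes d}$ in $L_1$. It remains to prove that
\begin{equation}\label{aim}
E\Big[\1_\Omega\int\big(\tilde F^{1/2}-F_{\tau+h}^{1/2}\big)^2\Big]=o(1/d).
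\end{equation}

\subsection{Proof of (\ref{aim})}

We have $\tilde F-F_{\tau+h}=p(\Delta_1-\Delta_2-\Delta_3)$, where
$$
\Delta_2=F_\tau-f,\qquad \Delta_1=\Delta_2(\cdot-\mu),
$$
$$
\Delta_3=\frac1M\sum_j\lambda(g_j)(f_{g_j}-f)-\big(f(\cdot-\mu)-f\big).
$$
Let $H=\{y:\mu^\top y\le|\mu|^2+|\mu|t\sqrt L\}$. On $\Omega$ the integral
in (\ref{aim}) is at most
\begin{equation}\label{split}
p\sum_{i=1}^3\int_{H^c}|\Delta_i|+6p^2\sum_{i=1}^3\int_H\Delta_i^2/f .
\end{equation}
Since $E|\Delta_i|\le2(f+f(\cdot-\mu))$, the first term has expectation
$O(p\,\Phi(-t\sqrt L))=o(1/d)$. Here $\Phi$ is the standard normal
distribution function, and we used $t^2/2=1-\beta$.

Each $\Delta_i(y)$ is an average of $M$ centered i.i.d.\ variables. Let
$I(y)=Ef_g^2(y)/f(y)$. A Gaussian integration gives
$\int I=(1-r)^{-q}\le d^\delta$. On $H$,
$$
\frac{E\Delta_2^2(y)}{f(y)}\le\frac{I(y)}M,\qquad
\frac{E\Delta_1^2(y)}{f(y)}\le\frac{I(y-\mu)}M\,\frac{f(y-\mu)}{f(y)}
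\le\frac{I(y-\mu)}M\,d^{x^2/2+xt}.
$$
For fixed $y$, the distribution of $g$ reweighted by $f_g^2(y)$ is
$\CN\big(\frac{2\sqrt r}{1+r}y,\frac{1-r}{1+r}I_q\big)$. Hence, on $H$ and
for $r$ close to $1$,
$$
\frac{E\lambda^2(g)f_g^2(y)}{f(y)}
=I(y)\exp\Big(\frac{4\mu^\top y}{1+r}
+\frac{|\mu|^2}{r}\Big[\frac{2(1-r)}{1+r}-1\Big]\Big)
\le I(y)\,d^{x^2+2xt+\delta}.
$$
This gives $E\Delta_3^2/f\le2M^{-1}(I+f)\,d^{x^2+2xt+\delta}$ on $H$. The
second term of (\ref{split}) therefore has expectation
$O(d^{-2\beta-b+x^2+2xt+2\delta})$, which is $o(1/d)$ by (\ref{b}). This
proves Theorem~\ref{Lo}.\fin

\section{Proof of the upper bounds}\label{up}

We write $A_d$ for factors of the form $d^{o(1)}$, which may change from
line to line. All bounds are uniform in $P$ and hold for $d$ large enough.

\subsection{The filters}

\begin{lemma}\label{Lf}
Let $P\in\CP_K$ and $n_0/L\to\infty$. With probability at least $1-1/d$,
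the output of Step 1 has the following properties.
\begin{itemize}
\item[(i)] $N\ge d/L^5$. The $b_k$ have disjoint supports of size at most
$L^2$.
\item[(ii)] All $b_k$ have the same entries up to a permutation. One entry
equals $1$, and the others are at most $\rho$ in absolute value.
\item[(iii)] $b_k^\top\Sigma b_k\le1$,
$\ |b_k^\top(\hat\Sigma-\Sigma)b_k|\le\rho/4$, and
$|b_k^\top\Sigma b_l|\le2\rho$ for $k\ne l$.
\end{itemize}
\end{lemma}
{\bf Proof.} The products $X_i^kX_i^l$ have variance at most $K$. By
Chebyshev's inequality, a block average is within $O(\sqrt{KL/n_0})$ of
$\Sigma_{kl}$ with probability at least $3/4$. By Hoeffding's inequality,
the median fails to be so with probability at most $d^{-3}$. We work on the
event that no entry fails.

After $j$ replacements the list has at least $d/8^j$ vectors. They have
disjoint supports of size $2^j$ and $\ell_1$-norm $(1+\rho)^j$, and they
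satisfy (ii). If $j\le2/\rho^2$, then any two of them, distinct or not,
satisfy
$$
|b^\top(\hat\Sigma-\Sigma)b'|=O\big(e^{4/\rho}\sqrt{L/n_0}\,\big)
=O\big(e^{4/\rho-1/(2\rho^2)}\big)\le\rho/4,
$$
because $\rho\to0$. So a pair used in a replacement has
$s\,b^\top\Sigma b'\ge3\rho/4$. If both variances are at most $1$, then
$$
(b-s\rho b')^\top\Sigma(b-s\rho b')
\le b^\top\Sigma b-\tfrac32\rho^2+\rho^2 .
$$
Thus each replacement lowers the largest variance by at least $\rho^2/2$,
and the procedure stops after at most $2/\rho^2\le2\log L$ replacements.
This gives (i). By maximality, the unpaired vectors satisfy
$|b^\top\hat\Sigma b'|\le\rho$, which completes (iii).\fin

\smallskip
From now on we condition on filters with these properties. They are
independent of $\e$ and of the remaining data. Let $J$ be the least integer
with $(4\rho)^J\le1/d$. Then $J=o(L)$. We denote by $\Pi F$ the part of a
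polynomial $F$ of degree less than $J$.

\subsection{Estimation of polynomials}

We associate with each filter a linear map $F\mapsto U_k(F)$ from
polynomials to statistics, in one of two ways.
\begin{itemize}
\item[(a)] For $P\in\CP_K$ and $m'/L\to\infty$, put $U_k(z^j)=U_{kj}$ as in
(\ref{U}), and put $\mu'=a\sqrt{m'}$.
\item[(b)] For $P\in\CG$, given a vector $W=\mu'\e+\xi$ with $\xi\sim P$ and
$\mu'\in\R$, put $U_k(z^j)={\rm He}_j(b_k^\top W+g_k)$. Here ${\rm He}_j$ is
the monic Hermite polynomial, and the $g_k$ are auxiliary independent
centered normal variables with variances
$(1-\rho/4-b_k^\top\hat\Sigma b_k)_+$.
\end{itemize}
Let $\theta_k=\mu'b_k^\top\e$. These variables are i.i.d.\ by
Lemma~\ref{Lf}. Let $V_k$ be the map $U_k$ computed from the noise alone. In
both cases $V_k(1)=1$, and the binomial formula gives
\begin{equation}\label{UV}
U_k(F)=V_k(S_{\theta_k}F).
\end{equation}

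\begin{lemma}\label{Lv}
Let $\deg F=O(L)$. Then $EV_k^2(F)\le A_d\|F\|^2$. If $\Pi F=0$ and
$k\ne l$, then $|EV_k(F)V_l(F)|\le A_d\|F\|^2/d$.
\end{lemma}
{\bf Proof.} Put $c_{kl}=b_k^\top\Sigma b_l$. In case (a) the noise vectors
are independent and centered, so
$$
EV_k(z^i)V_l(z^j)=\1_{\{i=j\}}\,c_{kl}^{\,j}\,(m')^j\binom{m'}j^{-1}.
$$
We have $(m')^j\binom{m'}j^{-1}\le j!\,(1-j/m')^{-j}\le A_d\,j!$, since
$j^2/m'=o(L)$. Both claims now follow from $c_{kk}\le1$ and
$|c_{kl}|\le2\rho$.

In case (b) the variable $G_k=b_k^\top\xi+g_k$ is normal with variance in
$[1-\rho/2,1]$. Its density is at most twice the standard one, so
$EV_k^2(F)\le2\|F\|^2$. Let $\chi_k=G_k+\sqrt{-1}\,G_k'$, with independent
standard normal $G_k'$. Then ${\rm He}_j(G_k)=E(\chi_k^j\,|\,G_k)$. The
quantities $E\chi_k^2$, $E\chi_l^2$, $E\chi_k\chi_l$ are at most $2\rho$ in
modulus. Wick's formula gives, for $k\ne l$,
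$$
|EV_k(z^i)V_l(z^j)|=|E\chi_k^i\chi_l^j|
\le\sqrt{(i+j)!}\,(2\rho)^{(i+j)/2}\le\sqrt{i!\,j!}\,(4\rho)^{(i+j)/2}.
$$
If $\Pi F=0$, the Cauchy--Schwarz inequality yields
$|EV_k(F)V_l(F)|\le\|F\|^2\sum_{j\ge J}(4\rho)^j\le2\|F\|^2/d$.\fin

\begin{lemma}\label{Ls}
Let $F_1,\dots,F_N$ be i.i.d.\ random polynomials of degree $O(L)$,
independent of the noise, and let $\bar F=EF_1$.
\begin{itemize}
\item[(i)] If $\Pi\bar F=0$ and $v_1,\dots,v_N$ are fixed vectors of length
at most $1$, then
$$E\Big|\sum_kV_k(F_k)v_k\Big|^2\le A_dN\,E\|F_1\|^2 .$$
\item[(ii)] For every constant $c$,
$$E\Big(\sum_kV_k(F_k)-Nc\Big)^2
\le A_d\big(N\,E\|F_1\|^2+N^2\|\Pi\bar F-c\|^2\big).$$
\end{itemize}
\end{lemma}
{\bf Proof.} For $k\ne l$ we have
$EV_k(F_k)V_l(F_l)=EV_k(\bar F)V_l(\bar F)$. To get (i), expand the square
and use Lemma~\ref{Lv} and $N\le d$. For (ii), write
$F_k-c=(F_k-\Pi\bar F)+(\Pi\bar F-c)$. Apply (i) to the first part, and the
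triangle inequality in $L_2$ to the second.\fin

\subsection{A polynomial with three flat points}

The next lemma provides a substitute for thresholding. It has the same
second moments as the best threshold rule in white noise, up to a factor
$d^\delta$. Its flatness will remove the terms of low degree, through which
the remaining dependence acts.

\begin{lemma}\label{Lq}
Fix $\alpha\in(0,1)$ and $\delta>0$, and let $\mu=(x+o(1))\sqrt L$. There is
a real polynomial $Q$ of degree $O(L)$ such that
\begin{equation}\label{flat}
\Pi Q=0,\qquad\Pi S_{\alpha\mu}Q=0,\qquad\Pi S_\mu Q=1,
\end{equation}
\begin{equation}\label{B}
\|Q\|^2+p\|S_{\alpha\mu}Q\|^2+p\|S_\mu Q\|^2\le B,\qquad
\text{where } B=d^{1-2\beta-\kappa+\delta}.
\end{equation}
\end{lemma}
{\bf Proof.} Let $\ell$ attain the minimum in (\ref{kappa}).Put $\lambda=\ell\sqrt L$ and $\delta'=\delta/5$. For constants
$\tau\in(0,1)$ and $C_0\ge1$ chosen below, let $M=\lceil C_0L\rceil$,
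$q(z)=\lambda z-\tau z^2/2$ and
$$
G(z)=\Big(1+\frac{q(z)}M\Big)^M\Big(1+\frac z\mu\Big)^J
\Big(1+\frac z{(1-\alpha)\mu}\Big)^J .
$$
Let $G^-$ be the Taylor polynomial of $1/G$ at $0$ of degree $J-1$. Define
$Q$ by $Q(\mu+z)=G(z)G^-(z)$. Then (\ref{flat}) holds and $\deg Q=O(L)$.

If $r>0$ is a small enough constant, then on the disc $|z|\le r\sqrt L$ we
have $|1/G|\le e^{2|q|}4^J\le d^{\delta'/2}$. Cauchy's estimates give, for
all $z\in\mathbb C$,
$$
|G^-(z)|\le Jd^{\delta'/2}\big(1+|z|/(r\sqrt L)\big)^J .
$$
Since $J=o(L)$, we have $(1+C|z|/\sqrt L)^J\le e^{o(1)(L+|z|^2)}$ for every
constant $C$. Moreover, $|1+q/M|^{2M}$ is at most $e^{2|q|}$ and at most
$e^{2\,{\rm Re}\,q+|q|^2/M}$. Therefore
\begin{equation}\label{Qb}
|Q(\mu+z)|^2\le d^{\delta'}e^{o(1)(L+|z|^2)}
\min\big(e^{2|q(z)|},\ e^{2\,{\rm Re}\,q(z)+|q(z)|^2/M}\big).
\end{equation}

Let $0\le h\le\mu$. By (\ref{norm}),
$$
\|S_{\mu-h}Q\|^2=\frac1\pi\int|Q(\mu+z)|^2e^{-|z+h|^2}dz .
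$$
Write $z_1,z_2$ for the real and imaginary parts of $z$. Then
\begin{align*}
2\,{\rm Re}\,q(z)-|z+h|^2
&=2(\lambda-h)z_1-(1+\tau)z_1^2-(1-\tau)z_2^2-h^2\\
&\le\frac{(\lambda-h)^2}{1+\tau}-h^2
\le\frac{(\lambda-h)^2}2-h^2+\delta'L,
\end{align*}
where we fix $\tau$ close enough to $1$ for the last step. Next, since
$2|q|\le2\lambda|z|+\tau|z|^2$ and $\tau<1$, the first bound in (\ref{Qb})
shows that the region $|z|>C_1\sqrt L$ contributes at most $d^{-x^2-1}$ to
the integral, for a constant $C_1$ that does not depend on $C_0$. Finally,
choose $C_0$ so that $|q|^2/M\le\delta'L$ for $|z|\le C_1\sqrt L$, and use
the second bound there. We obtain
$$
\|S_{\mu-h}Q\|^2\le d^{4\delta'}\exp\big((\lambda-h)^2/2-h^2\big).
$$
For $h=\mu$ the exponential equals $d^{(x-\ell)^2/2-x^2+o(1)}$. For every
$h\ge0$ it is at most $d^{\ell^2/2}$. Now (\ref{B}) follows from
(\ref{kappa}).\fin

\subsection{Counting the signal and finding a direction}

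In this subsection $\kappa>0$. Recall that also $\kappa>1-2\beta$. For all
small $\delta$ we therefore have
\begin{equation}\label{small}
A_d\big(NB+N^2p^2B\big)=o(N^2p^2).
\end{equation}
Let $Q$ be as in Lemma~\ref{Lq}, and let $\mu'\in\{\mu,\alpha\mu\}$. By
Lemma~\ref{Lf}, a generic $\theta=\theta_k$ satisfies
$|\theta-\mu'\e_0|\le\rho\mu\nu$. Here $\e_0$ is the entry of $\e$ at which
the filter equals $1$, and $\nu$ is the number of non-zero entries of $\e$
on the rest of its support. The variables $\e_0$ and $\nu$ are independent.
For any $\Lambda=d^{o(1)}$,
\begin{equation}\label{nu}
E\big[\Lambda^\nu\1_{\{\nu\ge1\}}\big]\le\sum_{j\ge1}(L^2p\Lambda)^j\le A_dp .
\end{equation}
In particular $\pi_0={\rm Prob}(\nu=0)\to1$.

Since $\rho\mu\sqrt{\deg Q}=o(L)$, inequality (\ref{sh}) gives
$\|S_\theta Q\|\le A_d^\nu\|S_{\mu'\e_0}Q\|$. We also have
$|\theta|\le2^\nu\mu$ and $E\|S_{\mu'\e_0}Q\|^2\le B$. So (\ref{nu}) implies
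\begin{equation}\label{th1}
E\big[(1+\theta^2)\|S_\theta Q\|^2\big]\le A_dB,\qquad
E\big[(1+|\theta|)\|S_\theta Q\|\1_{\{\nu\ge1\}}\big]\le A_dp\sqrt B .
\end{equation}
Let $\|S_\theta\|_J\ge1$ be the operator norm of $S_\theta$ on polynomials
of degree less than $J$. As $\mu\sqrt J=o(L)$, it is at most
$A_d^{\e_0+\nu}$, and hence
\begin{equation}\label{th2}
E\big[(1+\theta^2)\|S_\theta\|_J^2\,\1_{\{\theta\ne0\}}\big]\le A_dp .
\end{equation}

\begin{proposition}\label{P1}
Let $T=\sum_kU_k(Q)$. Then, in probability, $T/(Np)\to1$ if $\mu'=\mu$, and
$T/(Np)\to0$ if $\mu'=\alpha\mu$.
\end{proposition}
{\bf Proof.} Apply Lemma~\ref{Ls}(ii) to $F_k=S_{\theta_k}Q$. Take
$c=\pi_0p$ in the first case and $c=0$ in the second. By (\ref{flat}), the
event $\nu=0$ contributes exactly $c$ to $\Pi\bar F$. By (\ref{th1}),
$\|\Pi\bar F-c\|\le A_dp\sqrt B$ and $E\|F_1\|^2\le A_dB$. The claim follows
from (\ref{UV}) and (\ref{small}).\fin

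\begin{proposition}\label{P2}
Let $\mu'=\mu$. There is a polynomial $\tilde Q$ of degree $O(L)$,
determined by $Q,\mu,p,J$ and the filters, such that the vector
$w=\sum_kU_k(\tilde Q)b_k$ satisfies $w^\top u/(Npa)\to1$ in probability
and, with probability tending to $1$,
\begin{equation}\label{snr}
w^\top\Sigma w\le d^{\gamma-\kappa+2\delta}\,(w^\top u)^2 .
\end{equation}
\end{proposition}
{\bf Proof.} Let $\CT F=ES_\theta F$. On polynomials of degree less than $J$
we have $\|\CT-I\|\le A_dp\le1/2$, by (\ref{th2}). So there is a polynomial
$R$ of degree less than $J$ with
$$
\CT R=\Pi\CT Q,\qquad\|R\|\le2\|\CT Q\|\le A_d\sqrt B .
$$
Put $\tilde Q=Q-R$. Then $\Pi\CT\tilde Q=0$. By (\ref{th1}) and (\ref{th2}),
\begin{equation}\label{th3}
E\big[(1+\theta^2)\|S_\theta\tilde Q\|^2\big]\le A_dB,\qquad
E\big[|\theta|\,\|S_\theta R\|\big]\le A_dp\sqrt B .
\end{equation}
Lemma~\ref{Ls}(i) with $F_k=S_{\theta_k}\tilde Q$ and $v_k=\Sigma^{1/2}b_k$
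gives
\begin{equation}\label{var}
E\,w^\top\Sigma w\le A_dNB .
\end{equation}

Next, $w^\top u=(a/\mu)\sum_kV_k(F_k)$, now with
$F_k=\theta_kS_{\theta_k}\tilde Q$. By (\ref{flat}),
$$
\Pi\,E\big[\theta\,S_\theta Q\,\1_{\{\nu=0\}}\big]=\pi_0p\mu .
$$
The second bounds in (\ref{th1}) and (\ref{th3}) then show that
$\|\Pi\bar F-\pi_0p\mu\|\le A_dp\sqrt B$. Lemma~\ref{Ls}(ii) and
(\ref{small}) give $w^\top u/(Npa)\to1$ in probability. Since
$a^2=d^{-\gamma+o(1)}$ and $N=d^{1-o(1)}$, we have
$NB/(Npa)^2=d^{\gamma-\kappa+\delta+o(1)}$. Thus (\ref{snr}) follows from
(\ref{var}) and Markov's inequality.\fin

\subsection{Proof of Theorem \ref{UpA}}

By (\ref{kg}) we can take $2\delta<\kappa-\gamma$. Apply
Proposition~\ref{P2} in case (a), with $\mu=a\sqrt{m'}=(x+o(1))\sqrt L$ and
$\alpha=1/2$. Since $\deg\tilde Q=O(L)\le D$, the function
$y\mapsto w^\top y/w^\top u$ has the form $v^\top\Gamma(y)$.

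Condition on $u$ and on the data used in Steps 1 and 2. The expectation of
(\ref{ls}) at this $v$ is $2w^\top\Sigma w/(w^\top u)^2$, which tends to $0$
in probability. So the minimum of (\ref{ls}) tends to $0$ in probability. A
point misclassified by $\psi^*$ contributes at least $1/4$ to the sum in
(\ref{ls}). Hence the empirical error rates of $\psi^*$ on the $X_i'$ and on
the $Y_i'$ tend to $0$ in probability.

The sets $\{y:v^\top\Gamma(y)>1/2\}$ form a class of Vapnik--Chervonenkis
dimension at most $D+2=o(m_1)$. Conditionally, the $X_i'$ are i.i.d.\ copies
of $Z$ under $H_0$, and the $Y_i'$ are i.i.d.\ copies of $Z$ under $H_1$. By
the Vapnik--Chervonenkis inequality \cite{DGL}, the largest deviation of a
frequency from its probability over this class tends to $0$ in probability,
uniformly in the distribution. So both errors of $\psi^*$ tend to $0$.\fin

\subsection{Proof of Theorem \ref{UpB}}

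Passing to subsequences, we may assume that $n/L\to\infty$ or
$m/L\to\infty$, and also that $m$ is constant or tends to infinity.

If $n/L\to\infty$, run Step 1 on $X_1,\dots,X_n$ and put $m'=m$. Otherwise
form $n_0=\lfloor\sqrt{mL}\rfloor$ disjoint pairs among the last $2n_0$
vectors $Y_j$, and put $m'=m-2n_0$. The differences within the pairs,
divided by $\sqrt2$, are copies of the noise independent of $\e$. Run Step~1
on them.

Suppose that $m\to\infty$. Use case (b) with
$W=(m')^{-1/2}\sum_{j\le m'}Y_j$, so that $\mu'=(x+o(1))\sqrt L$. Let $w$ be
given by Proposition~\ref{P2}, with $2\delta<\kappa-\gamma$. By Chebyshev's
inequality, both errors of the classifier $\1_{\{w^\top Z>Npa/2\}}$ tend
to~$0$.

Suppose that $m$ is constant. Then $m'=m$, $\gamma=0$ and $\kappa>0$. Use
case (b) with $W=(m+1)^{-1/2}(Z+\sum_jY_j)$. Put $\mu=x\sqrt L$ and
$\alpha=m/(m+1)$. Then $\mu'=\mu$ under $H_1$ and $\mu'=\alpha\mu$ under
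$H_0$. By Proposition~\ref{P1}, both errors of the classifier
$\1_{\{T>Np/2\}}$ tend to $0$.\fin

\subsection{Proof of Theorem \ref{Det}}

Let $u=0$. Given $\Gamma$, the rows of $\Delta$ are i.i.d.\ and symmetric.
Multiplying them by independent random signs $s_i$ preserves their
distribution and turns $\1^\top\Pi_\Delta\1$ into $s^\top\Pi_\Delta s$.
Hence $E\,\1^\top\Pi_\Delta\1=E\,{\rm tr}\,\Pi_\Delta\le D+1$, and Markov's
inequality gives the first claim.

Under the alternative, $\kappa>0$ by (\ref{kg}) applied with $0$ in place of
$\gamma$. Take $w$ from Proposition~\ref{P2} with $2\delta<\kappa$, and put
$y_i=w^\top(Y_i'-X_i')/w^\top u$. The vector $(y_i)$ lies in the column
space of $\Delta$, so
$$
\1^\top\Pi_\Delta\1\ge\Big(\sum_iy_i\Big)^2\Big/\sum_iy_i^2 .
$$
Given $u$ and the data of Steps 1 and 2, the $y_i$ are i.i.d.\ with mean
$1$. On the event (\ref{snr}) their variance is at most
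$\sigma^2=2d^{\gamma-\kappa+2\delta}$. Since $n\ge m$, we have
$m_1=d^{\gamma+o(1)}$, and so $\sigma^2/m_1\le d^{-c}$ for some $c>0$.
Therefore $\sum_iy_i=m_1(1+o_P(1))$ and
$$
\frac{\sum_iy_i^2}{(\sum_iy_i)^2}=O_P\Big(\frac1{m_1}+d^{-c}\Big)
=o_P\Big(\frac1{\omega^{1/8}(D+1)}\Big),
$$
because $m_1\ge\omega^{1/2}L-1$ and $D\le\omega^{1/4}L\le L^{5/4}$. Thus the
test rejects with probability tending to $1$.\fin

\end{document}
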